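\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
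\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pfa}{\operatorname{Pf}}

\title{Partial rotations of 2-dimensional gapped fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A formula derived from conformal field theory predicts that the phase of the expectation value of a
partial rotation in a 2-dimensional invertible state is a quantized topological invariant, with a
universal term proportional to the chiral central charge. We prove this formula for all gapped
free fermion lattice systems, including superconductors, without translation invariance and for
regions of arbitrary shape. We show that it survives weak interactions when the $M$-th power of the
one-particle rotation by $2\pi/M$ is $(-1)^{M+1}$. We also show that it fails for general interactions:
there is a symmetric gapped family of periodic Hamiltonians along which the phase, measured on a
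sequence of growing regions, varies continuously.
\end{abstract}
\maketitle

\bigskip

\centerline{\sc Introduction}

\medskip

Let $X\subset\C$ be an infinite uniformly discrete set, invariant under the rotation $\rho(z)=\zeta z$,
where $\zeta=\exp(2\pi i/M)$ and $M\ge2$. Consider fermions with the one-particle space
$\hh=\ell^2(X)\otimes\C^N$. We fix a unitary operator $R_0$ on $\hh$ that maps the fiber over $x$
to the fiber over $\rho x$ and satisfies $R_0^M=\eps=\pm1$. For a finite $\rho$-invariant subset
$D\subset X$ the {\it partial rotation} $\Ga_D$ is the second quantization of the restriction of $R_0$
to $\ell^2(D)\otimes\C^N$. It is an even unitary element of the fermion algebra, which rotates
the particles in $D$ and leaves the others in place. We are interested in its expectation value
$\om(\Ga_D)$ in a rotation invariant gapped ground state $\om$ when
$$r(D)=\dist(0,X\setminus D)$$
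is large.

The modulus of $\om(\Ga_D)$ is typically exponentially small in the perimeter of $D$.
Shiozaki, Shapourian and Ryu \cite{SSR}, following earlier work on partial translations \cite{TZQ}
and partial reflections \cite{PT}, proposed that its phase is universal. For example, for a chiral
superconductor with chiral central charge $c$ and for even $M$ they obtained the phase
$$-\frac{2\pi c}{24}\Big(M+\frac2M\Big).$$
Zhang, Manjunath, Kobayashi and Barkeshli \cite{ZMKB} extended the formula to invertible
states of fermions with a conserved charge. They proposed these phases, together with the Chern number,
the central charge and the filling, as a complete set of invariants of such states with crystalline
symmetry (see also \cite{KSMR} and the survey \cite{MB}). These derivations assume that the restriction
of $\om$ to $D$ is a thermal state of an unperturbed conformal field theory on the boundary of $D$, and
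they are supported by numerical computations. As far as we know, no proof was available for lattice
systems with $c\neq0$, even without interactions, and it was not known whether the phase is an
invariant of interacting states. In this paper we answer both questions.

Let us recall the description of free fermion states. Set $\HH=\hh\oplus\ov{\hh}$ and
$R=R_0\oplus\ov{R}_0$. The space $\HH$ has a conjugation $f\mapsto\ov f$ exchanging the two summands,
and a symmetric bilinear form $(f,g)=\lan\ov f,g\ran$. Both are preserved by $R$.
The fermion algebra is generated by elements $\ga(f)$, linear in $f\in\HH$, with
$$\ga(f)^*=\ga(\ov f),\qquad \ga(f)\ga(g)+\ga(g)\ga(f)=(f,g).$$
For $f\in\hh$ these are the creation operators. An orthogonal projection $P$ on $\HH$ with
$\ov P=1-P$ defines a {\it quasi-free state}, determined by Wick's rule and by
$$\om(\ga(f)\ga(g))=(f,Qg),\qquad Q=1-P.$$
The vacuum corresponds to the projection $P_0$ onto $\ov\hh$. The state {\it conserves charge} if $P$
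commutes with $P_0$. We call an operator $A$ on $\HH$ {\it local} if its matrix blocks satisfy
$$\|A(x,y)\|\le Ce^{-\mu|x-y|},\qquad x,y\in X,$$
for some $C,\mu>0$. A gapped quadratic Hamiltonian is given by an invertible local self-adjoint
operator $h$ with $\ov h=-h$. Its ground state corresponds to the negative spectral projection $P$ of
$h$, which is local. Let $u$ be the operator of multiplication by $z/|z|$, where we put $u=0$ at the
origin. The Chern number of a local projection $P$ is $\nu(P)=-\Ind(PuP)$ (see \cite{ASS}, \cite{BES};
the sign is a choice of orientation). The chiral central charge of the state is
$c=\nu(P)/2$ (see \cite{K}).

Set $\EE=\{\al\in\R:\ e^{iM\al}=\eps\}$ and $\EE_+=\EE\cap(0,\pi)$.
We say that the rotation is {\it regular} if $\eps=(-1)^{M+1}$, i.e., if $\pi\notin\EE$.
For even $M$ this is the rotation used for chiral superconductors in \cite{SSR}, and the one denoted
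by $\tilde C^-$ in \cite{ZMKB}. For odd $M$ regularity can be achieved by replacing $R_0$ with $-R_0$.

\begin{thm}\label{free-thm}
Let $\om$ be the quasi-free state given by a local projection $P$ commuting with $R$. Then there are
numbers $l_\al\in\frac12\Z$, $\al\in\EE_+$, all congruent modulo $\Z$, and constants $C,\mu>0$, such
that for every finite invariant $D\subset X$ one has
$$\om(\Ga_D)=a_D\,e^{i(\Phi+\de_D)},\qquad a_D,\de_D\in\R,\qquad |\de_D|\le Ce^{-\mu r(D)},$$
where
\begin{equation}\label{Phi}
\Phi=-\frac{2\pi c}{24}\Big(M+\frac bM\Big)+\sum_{\al\in\EE_+}\al\, l_\al,\qquad
b=\begin{cases}2,& M\text{ even},\ \eps=-1,\\ -1,& M\text{ odd},\\ -4,& M\text{ even},\ \eps=1.\end{cases}
\end{equation}
If the rotation is regular then $a_D>0$. If $\om$ conserves charge then all $l_\al$ are integers.
\end{thm}

The numbers $l_\al$ are given explicitly by \eqref{l-def} below. Formula \eqref{Phi} agrees with the
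predictions of \cite{SSR} and \cite{ZMKB}. For even $M$ and $\eps=1$ it determines the phase only
modulo $\pi$. This is consistent with the jumps by $\pi$ observed numerically in \cite{ZMKB} for this
rotation, and with their absence for $\eps=-1$. The case $X\subset\R$, $M=2$, $\eps=-1$ gives
the quantization of the partial reflection of a Majorana chain in eighth roots of unity,
proposed in \cite{SSR}.

The proof does not use boundary field theory. We decompose $\HH$ into eigenspaces of $R$ and
find that the contribution of the boundary of $D$ to the phase cancels. What remains is a combination of
twisted traces concentrated at the fixed point of $\rho$. A fixed point formula for the
equivariant index of $PuP$ then determines the fractional parts of these traces in terms of $c$.

Next we add an interaction. Let $h$ be a gapped quadratic Hamiltonian commuting with $R$. In the GNS
space of its ground state we have the cyclic vector $\Om$ and the operator $H_0\ge0$ with $H_0\Om=0$ and
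$[H_0,\ga(f)]=\ga(hf)$. Let $V_x$, $x\in X$, be even self-adjoint elements of norm $\le1$, supported
within a fixed distance $r_0$ of $x$, such that the automorphism $\ga(f)\mapsto\ga(Rf)$ takes $V_x$ to
$V_{\rho x}$. For a finite invariant set $\La\subset X$ and $T>0$ let $\om_{\La,T}$ be the state defined
by the vector
$$e^{-TH}\Om,\qquad H=H_0+\la\sum_{x\in\La}V_x.$$
Let $\om_\la$ be any weak-$*$ limit point of these states as $T\to\infty$ and then $\La\uparrow X$.
For small $\la$ it is a ground state of the interacting system (see the end of section \ref{weak-sec}).

\begin{thm}\label{weak-thm}
Assume that the rotation is regular. There are $\la_0,C,\mu>0$ such that for real $\la$ with
$|\la|\le\la_0$ and for every finite invariant $D\subset X$ one has
$$\om_\la(\Ga_D)=a_D\,e^{i(\Phi+\de_D)},\qquad a_D>0,\qquad |\de_D|\le Ce^{-\mu\sqrt{r(D)}},$$
where $\Phi$ is the phase \eqref{Phi} of the free ground state.
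\end{thm}

One might expect that the phase stays constant as long as the gap is open. This is false.

\begin{thm}\label{counter-thm}
Let $M=4$ and $\eps=-1$. There exist a periodic set $X$, invariant regions $D_L$, $L\ge1$, that differ
from squares of side $2L+1$ by twelve sites near the corners, and a continuous family of states $\om_s$,
parametrized by unit vectors $s\in\R^3$, with the following properties.

\noindent
(i) Each $\om_s$ is the unique gapped ground state of a finite range Hamiltonian invariant under
translations and rotations. It is joined to an on-site quadratic Hamiltonian with $\Phi=0$ by a path
of such Hamiltonians with constant gap.

\noindent
(ii) For every $L$ there is $a_L>0$ such that
$$\om_s(\Ga_{D_L})=a_L\,(1+s_2^4-2s_1^2s_3^2+4i\,s_1s_2s_3).$$
\end{thm}

Thus, the phase is independent of $L$ and takes every value between $\pm\arctan(\sqrt3/2)$ within the
trivial phase of matter. The states and the regions are specially chosen, so this does not exclude
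that \eqref{Phi} holds for generic interacting states. We also do not treat interactions when the
rotation is not regular.

There are parallel results for other quantities extracted from a single wave function. The formula
expressing $c$ through the modular commutator was derived for free fermions in \cite{FZG}, and
interacting counterexamples were found by Gass and Levin \cite{GL}. The idea of running a cluster state
along the boundary, which we use in Theorem \ref{counter-thm}, is due to Bravyi (see \cite{ZH}), and the
idea of modifying such a chain at a few points to produce a chiral effect is due to \cite{GL}.
Theorem \ref{weak-thm} uses the fermionic tree expansion, as do the proofs of the stability of the Hall
conductance in \cite{GMP} and of the gap in \cite{DS}. The new point in its proof is the cancellation in
Lemma \ref{cancel-lem}.

\section{Quasi-free states}

\subsection{Generalities on local operators}

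Throughout, $C$ and $\mu$ denote positive constants that may change from line to line. They may depend
on $X,M,N,P,h$ and $r_0$, but never on $D$, $\La$ or $T$. When an operator depending on $D$ is called
local, it is understood that its constants do not depend on $D$. We write $\chi$ for the projection
onto the fibers over $D$. For a subset $Y\subset X$ we say that $A$ is {\it concentrated near} $Y$ if
$$\|A(x,y)\|\le Ce^{-\mu(|x-y|+\dist(x,Y))}.$$
Thus, $\chi$ is concentrated near $D$, and $1-\chi$ is concentrated near $X\setminus D$.

\begin{lem}\label{local-lem}
(i) Local operators form an algebra, in which the operators concentrated near $Y$ form a
two-sided ideal.

\noindent
(ii) If $A$ is local and $\|A^{-1}\|\le C$ then $A^{-1}$ is local. If $A'$ is another such operator and
$A-A'$ is concentrated near $Y$, then so is $A^{-1}-A'^{-1}$.

\noindent
(iii) Let $A,A'$ be local self-adjoint operators with spectra in a fixed compact set, and let $g$ be
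holomorphic near this set. Then $g(A)$ is local. If $A-A'$ is concentrated near $Y$, then so is
$g(A)-g(A')$.
\end{lem}

\Pf. Part (i) follows from the triangle inequality and from the bound
$\sup_x\sum_ye^{-\mu|x-y|}<\infty$. Part (ii) is the Combes--Thomas estimate \cite{CT}. Namely, for a
bounded $1$-Lipschitz function $\phi$ on $X$ the Schur test gives
$\|e^{\mu\phi}Ae^{-\mu\phi}-A\|=O(\mu)$ as $\mu\to0$, uniformly in $\phi$. Hence,
$e^{\mu\phi}A^{-1}e^{-\mu\phi}$ is uniformly bounded for small $\mu$. Taking for $\phi$ truncations
of $|\cdot-y|$ we see that $A^{-1}$ is local. The second assertion of (ii) follows from the identity
$A^{-1}-A'^{-1}=A^{-1}(A'-A)A'^{-1}$. Part (iii) follows from (ii) and Cauchy's formula.
\ed

\subsection{Twisted traces and the equivariant index}

For $\al\in\EE$ the projection onto the $e^{i\al}$-eigenspace of $R$ is
\begin{equation}\label{Pi}
\Pi_\al=\frac1M\sum_{k\in\Z/M\Z}e^{-ik\al}R^k.
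\end{equation}
Note that each summand depends only on $k$ modulo $M$. Sums over $\al$ without a specified range are
over $\EE/2\pi\Z$. For a local operator $A$ and an integer $k\not\equiv0\pmod M$ set
$$\tau_k(A)=\sum_{x\in X}\tr\,(AR^k)(x,x),\qquad
n_\al(A)=\frac1M\sum_{k=1}^{M-1}e^{-ik\al}\tau_k(A).$$
The term of $\tau_k(A)$ indexed by $x$ is bounded by $2N\|A(x,\rho^kx)\|$, and
\begin{equation}\label{move}
|x-\rho^kx|\ge2\sin(\pi/M)\,|x|.
\end{equation}
Hence, the series converges absolutely. If $A$ is of trace class then $\tau_k(A)=\Tr(AR^k)$.
We denote by $A^t$ the transpose of $A$ with respect to the form $(\cdot,\cdot)$.

\begin{lem}\label{trace-lem}
Let $A$ and $B$ be local.

\noindent
(i) One has $\tau_k(AB)=\tau_k(B\,R^kAR^{-k})$.

\noindent
(ii) If $A$ commutes with $R$ then $n_\al(A^t)=n_{-\al}(A)$.

\noindent
(iii) If $A$ is concentrated near $X\setminus D$ then $|\tau_k(A)|\le Ce^{-\mu r(D)}$.
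\end{lem}

\Pf. (i) By \eqref{move} the double series $\sum_{x,y}\tr\big(A(x,y)(BR^k)(y,x)\big)$ converges
absolutely. The two sides are its iterated sums.

\noindent
(ii) Since $R^t=R^{-1}$, we have $\tau_k(A^t)=\tau_{-k}(A)$. Now replace $k$ by $-k$ in the definition
of $n_\al$.

\noindent
(iii) Use \eqref{move} and the inequality $|x|+\dist(x,X\setminus D)\ge r(D)$.
\ed

The next statement rests on \eqref{lef} below, an analogue of the holomorphic Lefschetz formula.

\begin{prop}\label{index-prop}
Let $p$ be a local orthogonal projection on $\HH$ commuting with $R$. Then $pup$ is a Fredholm operator
on $p\HH$, and for every $\al\in\EE$ one has
$$n_\al(p)-n_{\al-2\pi/M}(p)\in\frac{\nu(p)}M+\Z.$$
\end{prop}

\Pf. We have $|u(x)-u(y)|\le C(1+|x-y|)/(1+|x|)$. Hence, $(1+|z|)[p,u]$ is local, and in particular
bounded. Since $\sum_x(1+|x|)^{-4}<\infty$, the commutator $[p,u]$ lies in the Schatten class of
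exponent $4$. Also, $1-u^*u$ has finite rank. Therefore, for $F=pup$ the operators $p-F^*F$ and
$p-FF^*$ are Hilbert--Schmidt, and $F$ is Fredholm.

The relation $RuR^{-1}=\zeta^{-1}u$ shows that $F$ is the direct sum of operators
$$F_\al:\Pi_\al p\HH\to\Pi_{\al-2\pi/M}\,p\HH.$$
The nonzero eigenvalues of $F_\al^*F_\al$ and $F_\al F_\al^*$ have the same multiplicities, so
$$\Ind F_\al=\Tr\big(\Pi_\al(p-F^*F)^2\big)-\Tr\big(\Pi_{\al-2\pi/M}(p-FF^*)^2\big).$$
Multiplying by $e^{ik\al}$ and summing over $\al$ we get, for $k\not\equiv0$,
$$\sum_\al e^{ik\al}\Ind F_\al=\tau_k\big((p-F^*F)^2\big)-\zeta^k\tau_k\big((p-FF^*)^2\big).$$
By Lemma \ref{trace-lem}(i), we have $\zeta^k\tau_k((FF^*)^j)=\tau_k((F^*F)^j)$ for $j\ge1$. Expanding
the squares we obtain
\begin{equation}\label{lef}
\sum_\al e^{ik\al}\Ind F_\al=(1-\zeta^k)\,\tau_k(p).
\end{equation}
For $k=0$ the left-hand side is $-\nu(p)$. Inverting the finite Fourier transform gives
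$$\Ind F_\al=-\frac{\nu(p)}M+n_\al(p)-n_{\al-2\pi/M}(p),$$
and the left-hand side is an integer.
\ed

For $P$ as in Theorem \ref{free-thm} and $\al\in\EE$ we define
\begin{equation}\label{l-def}
l_\al=n_\al(P-P_0)+c\Big(1-\frac\al\pi\Big).
\end{equation}

\begin{cor}\label{l-cor}
The numbers $l_\al$ lie in $\frac12\Z$ and are congruent modulo $\Z$. If the state conserves charge
then they are integers.
\end{cor}

\Pf. Since $\nu(P)=2c$ and $\nu(P_0)=0$, Proposition \ref{index-prop} shows that all $l_\al$ are
congruent modulo $\Z$. We have $(P-P_0)^t=-(P-P_0)$, so Lemma \ref{trace-lem}(ii) gives
$l_\al+l_{-\al}=2c\in\Z$. Hence, $2l_\al\in\Z$.

If the state conserves charge then $P-P_0=p-\ov p$, where $p$ is a projection on $\hh$ and $\ov p=p^t$.
The conjugate of $pup$ is the adjoint of $\ov pu\ov p$, so $\nu(\ov p)=-\nu(p)$. The Chern number is
additive on orthogonal sums, because local projections commute with $u$ modulo compact operators.
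Therefore, $c=\nu(p)$ is an integer. By Proposition \ref{index-prop},
$$n_\al(P-P_0)=n_\al(p)-n_{-\al}(p)\in\frac{c\al}\pi+\Z,$$
which means that $l_\al\in\Z$.
\ed

\subsection{The phase for a finite region}

Set $S=2P-1$, $S_0=2P_0-1$ and $S_D=\chi S\chi$. For $\al\in\EE_+$ consider the function
$$g_\al(x)=\arctan\big(x\tan(\al/2)\big).$$
It is odd, it is holomorphic near $[-1,1]$, and $g_\al(1)=\al/2$.

\begin{lem}\label{product-lem}
One has $\om(\Ga_D)=a_De^{i\Phi_D}$, where $a_D$ is real and
$$\Phi_D=\sum_{\al\in\EE_+}\Tr\Big(\Pi_\al\big(g_\al(S_D)-\frac\al2\chi S_0\big)\Big).$$
If the rotation is regular then $a_D>0$.
\end{lem}

\Pf. The operator $K=\chi P\chi$ commutes with $R$ and satisfies $\ov K=\chi-K$. Choose an orthonormal
basis $(f_j)$ of $\bigoplus_{\al\in\EE_+}\Pi_\al\chi\HH$ such that
$$Rf_j=e^{i\al_j}f_j,\qquad Kf_j=x_jf_j,\qquad \al_j\in\EE_+.$$
Conjugation exchanges the ranges of $\Pi_\al$ and $\Pi_{-\al}$. Hence, $\chi\HH$ is the orthogonal sum of
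the planes spanned by $f_j,\ov f_j$ and of the eigenspaces $R=1$ and $R=-1$. Each of these summands is
stable under $K$ and under conjugation. By Wick's rule, $\om$ is multiplicative on products of even
elements attached to distinct summands. The elements $N_j=\ga(f_j)\ga(f_j)^*$ are commuting projections
with $\om(N_j)=x_j$.

We can write $\Ga_D=Je^{iA}$. Here $J$ is the parity of the number of particles in the $(-1)$-eigenspace
of $R_0$ on $\chi\hh$, and $A$ is the additive second quantization of the operator
$\arg R_0\in(-\pi,\pi)$ on the orthogonal complement of this eigenspace in $\chi\hh$. The elements $A$ and
$\sum_j\al_jN_j$ have the same commutators with all $\ga(f)$, so they differ by a scalar. As $A$
annihilates the vacuum, we get
$$A=\sum_j\al_j\big(N_j-\lan f_j,P_0f_j\ran\big).$$
Therefore,
$$\om(\Ga_D)=\om(J)\prod_je^{-i\al_j\lan f_j,P_0f_j\ran}\big(1-x_j+x_je^{i\al_j}\big).$$
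For $0<\al<\pi$ and $0\le x\le1$ the number $1-x+xe^{i\al}$ is nonzero and has the argument
$\al/2+g_\al(2x-1)$. So the $j$-th factor has the argument
$g_{\al_j}(2x_j-1)-\frac{\al_j}2\lan f_j,S_0f_j\ran$, and these arguments add up to $\Phi_D$.
Finally, $\om(J)$ is real, and $J=1$ in the regular case.
\ed

\subsection{Proof of Theorem \ref{free-thm}}

Substitute \eqref{Pi} into the formula for $\Phi_D$. The terms with $k=0$ vanish. Indeed,
$\Tr(\chi S_0)=0$, and $\Tr g_\al(S_D)=0$ because $g_\al$ is odd and $\ov S_D=-S_D$. Hence,
$$\Phi_D=\sum_{\al\in\EE_+}n_\al\Big(g_\al(S_D)-\frac\al2\chi S_0\Big).$$
Since $S^2=1$, we have $g_\al(S)=\frac\al2S$. By Lemma \ref{local-lem}, the operator in parentheses
differs from $\frac\al2(S-S_0)=\al(P-P_0)$ by an operator concentrated near $X\setminus D$. Using
Lemma \ref{trace-lem}(iii) and \eqref{l-def} we find that, up to an error at most $Ce^{-\mu r(D)}$, the
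number $\Phi_D$ is equal to
$$\sum_{\al\in\EE_+}\al\,n_\al(P-P_0)=
c\sum_{\al\in\EE_+}\Big(\frac{\al^2}\pi-\al\Big)+\sum_{\al\in\EE_+}\al\,l_\al.$$
The elementary sums over $\EE_+$ are as follows:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & \sum\al^2/\pi^2 & \sum\al/\pi\\ \hline
M\text{ even},\ \eps=-1 & (M^2-1)/6M & M/4\\
M\text{ odd},\ \eps=1 & (M^2-1)/6M & (M^2-1)/4M\\
M\text{ odd},\ \eps=-1 & (M-1)(M-2)/6M & (M-1)^2/4M\\
M\text{ even},\ \eps=1 & (M-1)(M-2)/6M & (M-2)/4
\end{array}$$
In each case $\sum(\al^2/\pi-\al)=-\frac\pi{12}(M+b/M)$, which gives \eqref{Phi}. The remaining
assertions are contained in Corollary \ref{l-cor} and Lemma \ref{product-lem}.
\ed

\section{Interacting states}

In sections \ref{wick-sec}--\ref{weak-sec} the rotation is regular, $\om$ is the ground state of $h$,
and $\Ga=\Ga_D$. By Lemma \ref{product-lem}, we have $\om(\Ga)\neq0$.

\subsection{Wick's rule in the presence of a partial rotation}\label{wick-sec}

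For $\eta\in\{1,-1,0\}$ we have $\Ga^\eta\ga(f)\Ga^{-\eta}=\ga(Wf)$, where $W=R^\eta\chi+1-\chi$. Set
$$B=Q+WP=1+(R^\eta-1)\chi P.$$
The operator $1+(R^\eta-1)\chi P\chi$ is normal, and its spectrum lies on the chords joining $1$ to the
points $e^{i\al}$, $\al\in\EE$. By regularity these chords miss $0$. The identity
$(1+ab)^{-1}=1-a(1+ba)^{-1}b$ now shows that $B$ is invertible and $\|B^{-1}\|\le C$.
For nonzero real numbers $t\ge t'$ define
\begin{equation}\label{G}
G^\eta(t,t')=1_{tt'>0}\,e^{-(t-t')|h|}Q+e^{-|t||h|}\,E\,e^{-|t'||h|},
\end{equation}
where
$$E=\begin{cases}E_{++}=QB^{-1}P,& t\ge t'>0,\\ E_{+-}=QB^{-1}WQ,& t>0>t',\\
E_{--}=-PB^{-1}WQ,& 0>t\ge t'.\end{cases}$$
In particular, $G^0(t,t')=e^{-(t-t')|h|}Q$.

\begin{lem}\label{wick-lem}
Let $t_1\ge\ldots\ge t_{2m}$ be nonzero real numbers, and let $f_1,\ldots,f_{2m}\in\HH$. Then
$$\frac{\om\big(\ga(e^{t_1h}f_1)\cdots\Ga^\eta\cdots\ga(e^{t_{2m}h}f_{2m})\big)}{\om(\Ga^\eta)}
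=\Pfa\big((f_a,G^\eta(t_a,t_b)f_b)\big)_{a<b},$$
where $\Ga^\eta$ stands between the positive and the negative times. The operators $E_{++}$ and
$E_{--}$ are antisymmetric.
\end{lem}

\Pf. Consider the functional $\phi(A)=\om(A\Ga^\eta)/\om(\Ga^\eta)$. It vanishes on products whose first
factor lies in $\ga(Q\HH)$, and on products whose last factor lies in $\ga(WP\HH)$. Every $g\in\HH$
decomposes as $g=QB^{-1}g+WPB^{-1}g$. Anticommuting the first summand to the left and the second to
the right, we see that $\phi$ obeys Wick's rule with
$$\phi(\ga(f)\ga(g))=(f,QB^{-1}g).$$
Moving $\Ga^\eta$ to the right past $\ga(g)$ replaces $g$ by $Wg$. So the contractions for the three
positions of $\Ga^\eta$ relative to a pair of fields are given by the operators
$$QB^{-1}=Q+E_{++},\qquad QB^{-1}W=E_{+-},\qquad W^{-1}QB^{-1}W=Q+E_{--}.$$
Here we used $B^{-1}Q=Q$, $B^{-1}WP=P$ and $Q=B-WP$. Since $h^t=-h$, the time dependence multiplies
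these operators by $e^{-th}$ on the left and by $e^{t'h}$ on the right. As $hQ=|h|Q$ and $hP=-|h|P$,
this gives \eqref{G}. Antisymmetry of $E_{++}$ and $E_{--}$ follows from the anticommutation
relations and from $Q+Q^t=1$.
\ed

Let $\kappa(t)=1$ for $t>0$ and $\kappa(t)=0$ for $t<0$.

\begin{lem}\label{L-lem}
There are operators $L_k(t,t')$ and $L'_k(t,t')$, $k\in\Z$, that commute with $R$, get multiplied by
$\eps$ when $k$ is replaced by $k+M$, and satisfy
$$G^{\pm1}=\sum_{k\in\Z/M\Z}R^{\pm k}L_k,\qquad G^1-G^0=\sum_{k\in\Z/M\Z}R^kL'_k.$$
The $(x,y)$-blocks of $L_k$, $L'_k$ and $G^0$ have norm at most
\begin{equation}\label{decay}
Ce^{-\mu(|x-y|+|t-t'|)}.
\end{equation}
For $L_k$ with $k\not\equiv\kappa(t)-\kappa(t')\pmod M$ this bound holds with the additional factor
$e^{-\mu(\dist(x,X\setminus D)+|t|)}$. For every $L'_k$ it holds with the additional factor
$e^{-\mu(\dist(x,D)+|t|)}$.
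\end{lem}

\Pf. For $\al\in\EE$ let $B_\al$, $E_\al$ and $G_\al$ be defined by the same formulas as $B$, $E$ and
$G^\eta$, with $W$ replaced by $e^{i\al}\chi+1-\chi$. As before, $\|B_\al^{-1}\|\le C$. Since $B_\al$ is
local, so is $E_\al$. The operators $\chi$, $P$ and $h$ commute with $R$, so
$G^{\pm1}=\sum_\al\Pi_{\pm\al}G_\al$. By \eqref{Pi}, the required decompositions hold with
$$L_k=\frac1M\sum_\al e^{-ik\al}G_\al,\qquad L'_k=\frac1M\sum_\al e^{-ik\al}(G_\al-G^0).$$
Cauchy's formula, with contours around the positive and the negative spectrum of $h$ that avoid the
imaginary axis, gives $\|e^{-t|h|}(x,y)\|\le Ce^{-\mu(t+|x-y|)}$ for $t\ge0$. This implies \eqref{decay}.

Replacing $\chi$ by $1$ turns $G_\al$ into $e^{i\al(\kappa(t)-\kappa(t'))}G^0$, which contributes
to $L_k$ only for $k\equiv\kappa(t)-\kappa(t')$. By Lemma \ref{local-lem}, this replacement changes
$E_\al$ by an operator concentrated near $X\setminus D$. The two exponential factors surrounding $E$ in
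\eqref{G} supply the decay in $|t|+|t'|$. This proves the improved bound for $L_k$. Similarly, replacing
$\chi$ by $0$ turns $G_\al$ into $G^0$ and changes $E_\al$ by an operator concentrated near $D$.
\ed

\subsection{The connected expansion}

Consider the entire functions
$$Z^\eta(\la)=\frac{\lan\Om,e^{-TH}\Ga^\eta e^{-TH}\Om\ran}{\om(\Ga^\eta)},\qquad\eta=1,-1,0.$$
For real $\la$ we have
\begin{equation}\label{ratio}
\om_{\La,T}(\Ga)=\om(\Ga)\frac{Z^1(\la)}{Z^0(\la)},\qquad Z^{-1}(\la)=\ov{Z^1(\la)},\qquad Z^0(\la)>0.
\end{equation}
Choose in each fiber of $\HH$ an orthonormal basis fixed by conjugation. Each $V_x$ is a linear
combination of a bounded number of monomials in the corresponding generators, with bounded coefficients
and of even degrees $p\le p_0$. We discard the constant terms, which do not affect the state.
The part of degree $p$ corresponds to an antisymmetric tensor $v_{x,p}\in\HH^{\otimes p}$, and
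\begin{equation}\label{cov}
R^{\otimes p}v_{x,p}=v_{\rho x,p}.
\end{equation}
The Dyson series for $e^{-TH}$ and Lemma \ref{wick-lem} express $Z^\eta$ as a sum over Feynman graphs.
Its logarithm, as a formal power series, is the sum over connected graphs:
\begin{equation}\label{log}
\log Z^\eta(\la)=\sum_{n\ge1}(-\la)^n\sum_{x\in\La}\int_{-T}^Tw_n^\eta(x,t)\,dt,
\end{equation}
$$w_n^\eta(x_1,t_1)=\frac1{n!}\sum_{x_2,\ldots,x_n\in\La}\int_{[-T,T]^{n-1}}
\lan V_{x_1}(t_1);\ldots;V_{x_n}(t_n)\ran^\eta\,dt_2\ldots dt_n.$$
The bracket is a sum over the degrees $p_1,\ldots,p_n$ and over all pairings of the indices of the
tensors $v_{x_i,p_i}$ that connect the $n$ vertices. A line joining vertices $i$ and $j$ with
$t_i\ge t_j$ is contracted with $G^\eta(t_i,t_j)$; lines with $i=j$ are allowed. Each term carries a
sign that depends only on the pairing and on the order of the times.

\begin{lem}\label{tree-lem}
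One has $|w_n^\eta(x,t)|\le C^n$.
\end{lem}

\Pf. This is the standard fermionic tree bound; we check that its hypotheses hold for $G^\eta$.
Fix a monomial at each vertex, and let $(g_{ab})$ be the antisymmetric matrix from Lemma \ref{wick-lem}.
Write $i(a)$ for the vertex containing the field $a$. We apply the forest formula of Brydges--Kennedy and
Abdesselam--Rivasseau (\cite{BK}, \cite{AR}) to the polynomial $\Pfa(s_{i(a)i(b)}g_{ab})$ in the
variables $s_{ij}=s_{ji}$, where $s_{ii}=1$. It expresses the connected part as a sum over trees on
$\{1,\ldots,n\}$ and over choices of a pair of fields for every edge of the tree. Each term is, up to
sign, the product of the chosen entries $g_{ab}$ and of an average of the Pfaffians
$\Pfa(s_{i(a)i(b)}g_{ab})$ on the remaining fields. The average is taken with respect to a probability
measure on real positive semidefinite matrices $(s_{ij})$ with unit diagonal.

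We claim that such a Pfaffian of size $2m$ is at most $C^m$. Write $s_{ij}=(e_i,e_j)$ with unit vectors
$e_i\in\R^n$, and split the matrix into two summands according to \eqref{G}. Since
$$\Pfa(A+A')=\sum_I\pm\Pfa(A_I)\Pfa(A'_{I^c}),$$
where $I$ runs over the subsets of even size, it suffices to bound the principal Pfaffians of each summand.

The first summand is block diagonal, with one block for each sign of the time. As in \cite{BP}, we
interpret a Pfaffian of one block as an expectation in the ground state of $h\otimes1$ on
$\HH\otimes\C^n$. It is the expectation of a product of fields $\ga(f_a\otimes e_{i(a)})$, of norm
$\le1$, separated by the contractions $e^{-(t_a-t_{a+1})H_0}$. So it has modulus at most $1$.

By Lemma \ref{wick-lem}, the operators $E_{++},E_{+-},E_{--}$ define a bounded antisymmetric form $\beta$
on $\HH\oplus\HH$. The entries of the second summand are $\beta(F_a,F_b)(e_{i(a)},e_{i(b)})$, where $F_a$
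is the vector $e^{-|t_a||h|}f_a$, placed in the first or in the second copy of $\HH$ according to the
sign of $t_a$. Gram's inequality and $\Pfa^2=\det$ bound its Pfaffians of size $2m$ by $\|\beta\|^m$.
This proves the claim.

By \eqref{decay}, summing and integrating the norm of a block of $G^\eta$ over either endpoint gives at
most $C$. So each tree contributes at most $C^n$. There are $n^{n-2}\le e^nn!$ trees, and the lemma
follows.
\ed

\begin{lem}\label{cancel-lem}
One has
\begin{align*}
|w_n^1(x,t)-w_n^{-1}(x,t)|&\le(Cn)^{p_0n}\,e^{-\mu(r(D)+|x|+|t|)},\\
|w_n^1(x,t)-w_n^0(x,t)|&\le(Cn)^{p_0n}\,e^{-\mu(\dist(x,D)+|t|)}.
\end{align*}
\end{lem}

\Pf. In every line of every connected graph substitute $G^{\pm1}=\sum_kR^{\pm k}L_k$. For fixed times we
get at most $(Cn)^{p_0n}$ graphs, in which each line $e=(i,j)$ has a label $k_e\in\Z/M\Z$. Call a
labelling {\it exact} if there are integers $m_1=0,m_2,\ldots,m_n$ such that $k_e\equiv m_i-m_j$ for every
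line $e=(i,j)$.

For an exact labelling the contraction along $e$ is the bilinear form
$$(f,R^{\pm(m_i-m_j)}L_{m_i-m_j}g)=(R^{\mp m_i}f,\ L_{m_i-m_j}R^{\mp m_j}g).$$
By \eqref{cov}, the powers of $R$ just replace each $x_i$ by $\rho^{\mp m_i}x_i$. The point $x_1$ does
not move, and the other points are summed over the invariant set $\La$. Hence, an exact labelling gives the
same contribution to $w_n^1$ and to $w_n^{-1}$.

Now consider a labelling that is not exact, and fix the sign $\pm$. Set
$$\ell=\sum_{e=(i,j)}\big(|x_i-\rho^{\pm k_e}x_j|+|t_i-t_j|\big).$$
There is a closed path starting at the vertex $1$ and using each line at most twice, along which the
signed sum $k$ of the labels is nonzero in $\Z/M\Z$. The triangle inequality gives
$|x_1-\rho^{\pm k}x_1|\le2\ell$, so $|x_1|\le C\ell$ by \eqref{move}. Further, the labelling
$\kappa(t_i)-\kappa(t_j)$ is exact. Hence, some line $e=(i,j)$ has
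$k_e\not\equiv\kappa(t_i)-\kappa(t_j)$. Set $\ell'=\dist(x_i,X\setminus D)+|t_i|$ for this line.
By Lemma \ref{L-lem}, the value of the graph is at most $C^ne^{-\mu(\ell+\ell')}$.
The function $\dist(\cdot,X\setminus D)$ is $\rho$-invariant and $1$-Lipschitz, and the graph is
connected. Therefore,
$$\dist(x_1,X\setminus D)+|t_1|\le\ell+\ell'.$$
Together with $r(D)\le|x_1|+\dist(x_1,X\setminus D)$ this gives
$$r(D)+|x_1|+|t_1|\le C(\ell+\ell'),$$
with $C$ independent of $n$. Half of the exponent thus yields the required decay. The remaining factor
$e^{-\mu\ell/2}$ can be summed and integrated over the vertices $2,\ldots,n$ along a spanning tree,
with the result at most $C^n$. This proves the first inequality.

For the second one substitute $G^1=G^0+\sum_kR^kL'_k$. The graphs containing only $G^0$ add up to
$w_n^0$. Every other graph has a line $(i,j)$ with the additional factor $e^{-\mu\ell'}$, where now
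$\ell'=\dist(x_i,D)+|t_i|$. As before, $\dist(x_1,D)+|t_1|\le\ell+\ell'$, and we conclude in the same way.
\ed

\subsection{Proof of Theorem \ref{weak-thm}}\label{weak-sec}

Choose $\la_0\le1$ so that $C\la_0\le1/2$, where $C$ is the constant of Lemma \ref{tree-lem}. Then the
series \eqref{log} converges for $|\la|\le\la_0$, and its exponential is $Z^\eta(\la)$. Set
$d=r(D)+|x|+|t|$. Using Lemma \ref{cancel-lem} for $n\le\sqrt d$ and Lemma \ref{tree-lem} for
$n>\sqrt d$ we get
$$\sum_n|\la|^n\,|w_n^1(x,t)-w_n^{-1}(x,t)|\le Ce^{-\mu\sqrt d}.$$
Summing over $x$ and integrating over $t$ we obtain
$$|\log Z^1-\log Z^{-1}|\le Ce^{-\mu\sqrt{r(D)}}.$$
The same argument with $d=\dist(x,D)+|t|$ gives $|\log Z^1-\log Z^0|\le C|D|$.

By \eqref{ratio}, the Taylor coefficients of $\log Z^0$ are real, and those of $\log Z^1$ and
$\log Z^{-1}$ are conjugate. Hence, for real $\la$ we have $\om_{\La,T}(\Ga)=\om(\Ga)e^{v}$, where
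$$|v|\le C|D|,\qquad|\operatorname{Im}v|\le Ce^{-\mu\sqrt{r(D)}}.$$
These conditions define a compact set that does not depend on $\La$ and $T$. So $\om_\la(\Ga)$ has the
same form, and it remains to apply Theorem \ref{free-thm}.
\ed

\begin{rem}
Let us explain why $\om_\la$ is a ground state. Let $A$ be a monomial in the generators. The ratio
$\lan A\Om,e^{-2TH}A\Om\ran/\lan\Om,e^{-2TH}\Om\ran$ has a connected expansion with one additional even
vertex, which carries the fields of $A^*$ at time $T$ and those of $A$ at time $-T$. The proof of
Lemma \ref{tree-lem} bounds this ratio uniformly in $T$. The vectors $A\Om$ span a dense subspace, so
the support of the spectral measure of $\Om$ contains the bottom of the spectrum of $H$. It follows
that the limit points of $\om_{\La,T}$ as $T\to\infty$ are ground states of $H$. The inequalities
$\om(A^*[H,A])\ge0$ defining ground states then pass to the limit $\La\uparrow X$.
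\end{rem}

\subsection{Proof of Theorem \ref{counter-thm}}

Choose three nonzero points $z_a,z_b,z_q$ in the open unit square centered at $0$, lying in distinct
orbits of the rotation $\rho(z)=iz$. Let $X$ consist of the sites
$$a(n,j)=n+i^jz_a,\qquad b(n,j)=n+i^j+i^jz_b,\qquad q(n,j)=n+i^jz_q,$$
where $n\in\Z[i]$ and $j\in\Z/4\Z$. The rotation acts on the indices by $(n,j)\mapsto(in,j+1)$.
Take $N=2$, and let $R_0$ be the permutation of the sites combined with the matrix
$\operatorname{diag}(e^{\pi i/4},e^{-\pi i/4})$. Then $R_0^4=-1$. At each site the empty state $|0\ran$
and the doubly occupied state $|1\ran$ span a qubit, and $\Ga_D$ acts on these qubits by permuting the
sites of $D$. The Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, extended by zero to the odd states, are
quadratic in the fermions.

Let $\xi$ be a unit vector of the qubit with $\lan\xi,\sigma_k\xi\ran=s_k$. Consider the product
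state in which the $q$-sites are in the state $\xi$ and all other sites are in the state
$(|0\ran+|1\ran)/\sqrt2$. It is the unique ground state, with gap $1$, of the on-site quadratic
Hamiltonian with terms $-\sum_ks_k\sigma_k$ and $-\sigma_1$, respectively. All its partial rotations
have expectation $1$. We define $\om_s$ by applying to it the following gates, for all $(n,j)$:

\noindent
(a) the controlled sign gate $|x,y\ran\mapsto(-1)^{xy}|x,y\ran$ on the pair $b(n,j)$, $a(n,j)$, and the same
gate on the pair $b(n,j)$, $a(n+i^{j+1},j)$;

\noindent
(b) the gate that applies $\sigma_1^x\sigma_3^y$ to $q(n,j)$ when $a(n,j)$ and $a(n,j+1)$ have the
values $x$ and $y$.

\noindent
A gate acts as the identity if one of its sites has odd occupation. These gates are even and commute with
each other, and their collection is invariant under translations and rotations. Fix a logarithm on the
unit circle, and replace each gate $U$ by $\exp(\theta\log U)$, where $0\le\theta\le1$. Conjugating the
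on-site Hamiltonian by these commuting gates gives the path required in (i).

For $L\ge1$ put
$$a_{j,m}=a(i^j(L+im),j),\qquad b_{j,m}=b(i^j(L+im),j),\qquad q_j=q(i^j(L+iL),j).$$
Let $D_L$ be obtained from the set of sites in the square
$\max(|\operatorname{Re}z|,|\operatorname{Im}z|)<L+\frac12$ by adding the eight sites $b_{j,L}$,
$b_{j,-L-1}$ and removing the four sites $q_j$. Note that $b_{j,m}$ is coupled to $a_{j,m}$ and
$a_{j,m+1}$, while $q_j$ is controlled by $a_{j,L}$ and $a_{j+1,-L}$.

The product of the gates contained in $D_L$ commutes with $\Ga_{D_L}$, and so does each gate disjoint from
$D_L$. Hence, in computing $\om_s(\Ga_{D_L})$ we can keep only the gates that meet both $D_L$ and its
complement. Let $Y$ be the invariant set consisting of the sites
$$a_{j,m}\ (-L\le m\le L),\qquad b_{j,m}\ (-L\le m<L),\qquad q_j.$$
Its $a$-sites lie in $D_L$ and its other sites do not. None of the remaining gates joins $Y$ to its
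complement, so the expectation is a product of two factors.

Outside $Y$ only gates of type (a) remain. They multiply the wave function by $(-1)^{\beta(x,y)}$, where
$\beta$ is a bilinear form over $\Z/2\Z$ in the configurations $x$ inside $D_L$ and $y$ outside $D_L$.
The corresponding factor is the average of $(-1)^{\beta(x+\rho x,y)}$ over $x$ and $y$. This is the
probability that $\beta(x+\rho x,\cdot)=0$, which is positive and independent of $s$.

The factor coming from $Y$ is the average of $\lan\phi_x,\phi_{x'}\ran$. Here $x=(x_{j,m})$ runs over the
configurations of the $a$-sites of $Y$, we put $x'_{j,m}=x_{j+1,m}$, and $\phi_x$ is the resulting product
vector of the other sites of $Y$. The site $b_{j,m}$ is in one of two orthogonal states, according
to the value of $x_{j,m}+x_{j,m+1}$. So the scalar product vanishes unless these values are independent
of $j$, i.e., unless
$$x_{j,m}=y_j+v_m,\qquad v_L=0.$$
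Given this event, which has positive probability, $y_0,\ldots,y_3$ and $v=v_{-L}$ are independent and
uniformly distributed in $\Z/2\Z$. The site $q_j$ is in the state
$$\psi_j=\sigma_1^{y_j}\sigma_3^{y_{j+1}+v}\xi$$
for the configuration $x$, and in the state $\psi_{j+1}$ for $x'$. Therefore, up to a positive factor
independent of $s$, the number $\om_s(\Ga_{D_L})$ is the average of
$$\Delta=\lan\psi_0,\psi_1\ran\lan\psi_1,\psi_2\ran\lan\psi_2,\psi_3\ran\lan\psi_3,\psi_0\ran.$$

The number $\Delta$ does not change if the vectors $\psi_j$ are multiplied by phases. Up to a phase,
$\psi_{j+1}=\sigma_1^{d_j}\sigma_3^{d_{j+1}}\psi_j$, where $d_j=y_j+y_{j+1}$. The sequence $(d_j)$ is
uniformly distributed among the eight sequences with even sum. Each $\psi_j$ is obtained from $\xi$ by a
Pauli matrix. This changes an even number of signs in $(s_1,s_2,s_3)$, and so preserves the monomials in
the last column of the following table. The table lists the sequences up to cyclic shifts:
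$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c}
(d_j)&\text{number}&\psi_0,\psi_1,\psi_2,\psi_3&\Delta\\ \hline
0000&1&\psi,\ \psi,\ \psi,\ \psi&1\\
1111&1&\psi,\ \sigma_2\psi,\ \psi,\ \sigma_2\psi&s_2^4\\
0101&2&\psi,\ \sigma_3\psi,\ \sigma_1\sigma_3\psi,\ \sigma_1\psi&-s_1^2s_3^2\\
0110&4&\psi,\ \sigma_3\psi,\ \sigma_1\psi,\ \psi&i\,s_1s_2s_3
\end{array}$$
In the last two rows we used $\sigma_3\sigma_1\sigma_3=-\sigma_1$ and $\sigma_3\sigma_1=i\sigma_2$.
Adding up the rows we get (ii).
\ed

\begin{rem}
For small $\theta$ the states on the above path are weak perturbations of a free ground state, and at
$\theta=1$ the phase is no longer quantized. The gap does not close in between. What changes is the
boundary of $D_L$: at $\theta=1$ the differences $d_j$ propagate without loss along its sides, so that
the four corners contribute jointly however far apart they are.
\end{rem}

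\end{document}
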